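\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\per}{per}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The Vanishing Probability of Sparse Random Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic probability that a sparse random sign matrix has permanent zero. Let the entries of an $n\times n$ matrix be independent, symmetrically distributed, and nonzero with probability $p$, where $p$ is at most a small absolute constant. We show that the permanent vanishes with $1+o(1)$ times the probability that some row or column is zero. When $np-\log n\to\infty$, this probability is $(2+o(1))n(1-p)^n$. We also show that if the entries are inserted in random order, then with high probability the permanent becomes nonzero exactly when the last zero row or column disappears.
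\end{abstract}

\section{Introduction}

A recurring theme in the study of discrete random matrices is that a matrix is rarely degenerate without an obvious reason. For the determinant this is now well understood. Koml\'os \cite{Kom} proved that a random $\pm1$ matrix is singular with probability $o(1)$, Kahn, Koml\'os, and Szemer\'edi \cite{KKS} gave an exponential bound, and Tikhomirov \cite{Tik} found the correct base of the exponential. For sparse matrices the obvious reason is a zero row or column, and this event accounts for almost all of the singularity probability \cite{BR,LT,Hua,JSS}.

Progress on the permanent has been slower, since its vanishing has no interpretation in terms of linear dependence. Tao and Vu \cite{TV} showed that a random $\pm1$ matrix has permanent zero with probability at most $n^{-c}$, and Kwan and Sauermann \cite{KS} treated symmetric matrices. Hunter, Kwan, and Sauermann \cite{HKS} obtained a bound $e^{-cn}$ for all matrices with independent entries whose point probabilities are bounded away from $1$. Their theorem does not identify the constant $c$, and its hypothesis excludes matrices whose density tends to zero.

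There have also been recent advances for other dense ensembles. Koehler and Leung \cite{KL} proved anticoncentration of Gaussian permanents by comparing characteristic functions. Over a finite field of odd characteristic, the permanent of a uniformly random matrix is now known to be asymptotically uniform \cite{SYZ,Exp}.

In this paper, we determine the vanishing probability of the permanent up to a factor $1+o(1)$, for symmetrically distributed entries and all densities up to a small constant. To our knowledge, neither the exponential rate at a constant density nor the threshold density for a nonzero permanent had been determined for sparse sign matrices.

\subsection{The Singularity of Sparse Random Matrices}

We first recall the corresponding results for determinants.

\begin{definition}
A \emph{line} of a matrix is a row or a column. A \emph{zero line} is a line all of whose entries are $0$.
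\end{definition}

Let $B$ be an $n\times n$ matrix with independent entries which are $1$ with probability $p$ and $0$ otherwise. Litvak and Tikhomirov \cite{LT} proved that for some absolute constant $C$,
\[
\PP(\det B=0)=(2+o(1))\,n(1-p)^n\qquad\text{when}\qquad \frac{C\log n}{n}\le p\le \frac1C .
\]
The right-hand side is asymptotic to the probability of a zero line. Densities close to $\frac{\log n}{n}$ were treated by Basak and Rudelson \cite{BR} and by Huang \cite{Hua}, and every fixed $p<\frac12$ by Jain, Sah, and Sawhney \cite{JSS}. Addario-Berry and Eslava \cite{AE} proved a hitting time theorem for invertibility.

The permanent of $B$ itself is easy to handle: it counts perfect matchings, so Hall's theorem decides whether it vanishes. The difficulty appears when the entries have signs and the matchings can cancel.

\subsection{Our Results}

\begin{definition}
A \emph{weight} is a real random variable $\xi$ which is almost surely nonzero and has the same distribution as $-\xi$. We write $M_n(p)$ for an $n\times n$ matrix with entries $b_{uv}\xi_{uv}$, where the $b_{uv}$ are Bernoulli variables with mean $p$, the $\xi_{uv}$ are weights, and all of these variables are independent.
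\end{definition}

The basic example is $\xi_{uv}=\pm1$. In general the weights may have different distributions, and all of our constants are independent of these distributions.

\begin{theorem}\label{thm:main}
There are absolute constants $p_0>0$ and $n_0$ such that for all $n\ge n_0$, $0<p\le p_0$, and $z\in\RR$,
\[
\PP\big(\per M_n(p)=z\text{ and }M_n(p)\text{ has no zero line}\big)\le n(1-p)^n e^{-np/200}.
\]
\end{theorem}

\begin{corollary}\label{cor:asym}
Uniformly for $0<p\le p_0$,
\[
\PP(\per M_n(p)=0)=\big(1+O(n^{-1/800})\big)\,\PP(M_n(p)\text{ has a zero line}).
\]
In particular, if $p\le p_0$ and $np-\log n\to\infty$, then
\[
\PP(\per M_n(p)=0)=(2+o(1))\,n(1-p)^n .
\]
If $np-\log n\to x\in\RR$, then $\PP(\per M_n(p)\ne0)\to\exp(-2e^{-x})$.
\end{corollary}

For the hitting time, take $b_{uv}=\mathbf 1[U_{uv}\le p]$, where the $U_{uv}$ are independent and uniform on $[0,1]$. Let $\tau$ be the smallest $p$ for which $M_n(p)$ has no zero line. The permanent is zero at all times before $\tau$.

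\begin{corollary}\label{cor:hit}
With probability tending to $1$, $\per M_n(\tau)\ne0$.
\end{corollary}

\begin{remark}
The proof uses both the symmetry of the weights and the smallness of $p_0$. It does not address Vu's conjecture (see \cite{HKS}) that a dense $\pm1$ matrix has permanent zero with superexponentially small probability.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We begin with a way to compare the permanents of two random matrices.

\begin{definition}
For a real random variable $X$, let $Q(X)=\sup_z\PP(X=z)$. We write $X\preceq Y$ if $|\EE e^{itX}|\le \EE e^{itY}$ for all $t\in\RR$. A random variable or vector is \emph{Fourier-positive} if its characteristic function is nonnegative.
\end{definition}

The relation $\preceq$ is transitive. Since $\PP(X=z)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Te^{-itz}\,\EE e^{itX}dt$, we have
\begin{equation}\label{eq:dom}
X\preceq Y\quad\Longrightarrow\quad Q(X)\le\PP(Y=0).
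\end{equation}
A symmetric random variable which is zero with probability at least $\frac12$ is Fourier-positive. So is the sum of two independent copies of a symmetric random vector.

\begin{lemma}\label{lem:replace}
Let $A$ and $A'$ be random square matrices which agree outside one line, where they equal $x$ and $x'$ respectively. Let $\mathcal F$ be a $\sigma$-field which determines the entries outside this line. If the conditional characteristic functions satisfy
\[
\big|\EE[e^{i\langle x,b\rangle}\mid\mathcal F]\big|\le \EE[e^{i\langle x',b\rangle}\mid\mathcal F]\qquad\text{for all vectors }b,
\]
then $\per A\preceq\per A'$.
\end{lemma}
\begin{proof}
Expanding along the line gives $\per A=\langle x,c\rangle$ and $\per A'=\langle x',c\rangle$ for the same $\mathcal F$-measurable vector $c$. Take $b=tc$ and average.
\end{proof}

\begin{proposition}\label{prop:merge}
Suppose that a row of $A$ has exactly two nonzero entries $t_1,t_2$. Delete this row, and let $c_1,c_2$ be what remains of the corresponding columns. Replacing these two columns by the single column $t_2c_1+t_1c_2$ gives a matrix with permanent $\per A$.
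\end{proposition}
\begin{proof}
Expand $\per A$ along the row, and use linearity in the new column.
\end{proof}

We call this operation \emph{merging} the two columns. Rows are merged in the same way.

\begin{remark}
Replacing a random row by a lazier Fourier-positive one goes back to Hal\'asz \cite{Hal} and to \cite{KKS}. Koehler and Leung \cite[Proposition 3.5]{KL} use a Fourier comparison to compress a fixed row of a Gaussian permanent to one coordinate, and Lemma \ref{lem:steps} below is a discrete relative of their argument. Merging is the algebraic form of the degree-two rule of Karp and Sipser \cite{KaS}.
\end{remark}

\begin{definition}
A \emph{Poisson sum of rate $\nu$} is the sum of a $\mathrm{Poisson}(\nu)$ number of independent copies of a weight $\xi$. A \emph{Poisson matrix of rate $\nu$} is a square matrix whose entries are independent Poisson sums of rate $\nu$, possibly with different weights.
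\end{definition}

A Poisson sum has characteristic function $\exp(-\nu(1-\EE\cos t\xi))$, so it is Fourier-positive. A linear combination of independent Poisson sums with nonzero coefficients is again a Poisson sum, and the rates add. If $X$ has rate $\nu\le1$, then it has exactly one summand with probability $\nu e^{-\nu}\ge\nu/3$. Hence
\begin{equation}\label{eq:poisson}
\PP(X=0)\le e^{-\nu/3}\qquad\text{and}\qquad Q(X)\le1-\nu/6 .
\end{equation}

For dense matrices we use the following result.

\begin{theorem}[{Hunter, Kwan, and Sauermann \cite[Theorem 1.2]{HKS}}]\label{thm:HKS}
For every $0<\rho<1$ there is $c_\rho>0$ such that the following holds. If $A$ is a real $m\times m$ matrix with independent entries and $Q(A_{uv})\le\rho$ for all $u,v$, then $Q(\per A)\le e^{-c_\rho m}$.
\end{theorem}

Finally, we need to compare sampling without replacement to sampling with replacement.

\begin{lemma}\label{lem:slice}
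Let $z_1,\dots,z_\omega\in[-1,1]$ have average $w$. Let $K$ be a uniformly random $k$-subset of $\{1,\dots,\omega\}$, where $2\le k\le\omega$. If $k/\omega\le\delta\le1$, then
\[
\Big|\EE\prod_{v\in K}z_v\Big|\le\big(\delta+(1-\delta)w^2\big)^{k/2}.
\]
\end{lemma}

The short proof is in Appendix \ref{sec:appendix}.

\section{Proof of Theorem \ref{thm:main}}

The plan is to make the matrix denser by merging lines. We expose a line, use Lemma \ref{lem:replace} to erase all but two of its entries, and apply Proposition \ref{prop:merge}. A suitable sequence of these steps produces a smaller matrix with more nonzero entries per line. We repeat this until Theorem \ref{thm:HKS} applies.

Applied directly, this procedure loses a constant factor in the exponent, because all entries of a line may lie in the part of the matrix which has been removed. To avoid this loss, we first condition on the number of nonzero entries of each line in a set of positions which will remain almost intact. The lines with atypical counts are eliminated deterministically. For the other lines, Lemma \ref{lem:slice} restores the Fourier-positivity which the conditioning has destroyed.

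\subsection{Removing one line}

\begin{definition}
A \emph{shot} of a line $u$ is a random matrix $X$ which has the same distribution as $-X$ and has at most one nonzero entry, which lies in $u$. We say that $X$ \emph{lands} at the position of this entry. The shot is \emph{lazy} if it lands at each given position with probability at most $\PP(X=0)$.
\end{definition}

\begin{definition}
An \emph{admissible matrix} is a random square matrix with a given decomposition
\[
A=P+\sum_s(X_s+X_s'),
\]
where the sum is finite, the matrices $P,X_s,X_s'$ are all independent, and:
\begin{enumerate}
\item The entries of $P$ are independent and Fourier-positive.
\item For each $s$, the matrices $X_s$ and $X'_s$ are identically distributed lazy shots of the same line.
\end{enumerate}
The \emph{parts} of $A$ are $P$ and the pairs $X_s+X_s'$.
\end{definition}

\begin{lemma}\label{lem:erase}
Let $A$ be admissible, let $B$ be deterministic, and let $u$ be a line. Obtain $B'$ from $B$ by setting line $u$ to zero. Obtain $A'$ from $A$ by setting line $u$ to zero in any chosen collection of parts, possibly empty. Then $A'$ is admissible and $\per(A+B)\preceq\per(A'+B')$.
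\end{lemma}
\begin{proof}
Erasing entries only makes a shot more likely to be zero, so $A'$ is admissible. Condition on the restrictions of $P$ and of every shot to the complement of $u$. The parts remain independent, and we claim that each contributes a Fourier-positive vector to $u$.

This is clear for $P$. A pair of shots of $u$ is unaffected by the conditioning, and it is the sum of two independent copies of a symmetric vector. A shot of a parallel line contributes nothing. A shot of a crossing line contributes nothing if it has landed outside $u$. Otherwise it contributes one symmetric entry, which by laziness is zero with conditional probability at least $\frac12$. This proves the claim.

The conditional characteristic function of line $u$ is therefore a product of factors in $[0,1]$, one for each part, and a factor of modulus $1$ coming from $B$. We have dropped the latter factor and some of the former, so Lemma \ref{lem:replace} applies.
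\end{proof}

\begin{definition}\label{def:step}
A \emph{step} at a row $u$ of an admissible matrix consists of the following operations.
\begin{enumerate}
\item Retain in row $u$ either only $P$, or only a specified collection of pairs of shots of $u$. Erase row $u$ in all other parts.
\item Expose row $u$. Then either declare \emph{failure}, or select one or two of its nonzero entries and replace the other entries by zero.
\item If one entry was selected, delete its row and column. If two were selected, delete row $u$ and merge the two columns.
\end{enumerate}
A step at a column is defined in the same way.
\end{definition}

After the first operation, row $u$ is independent of the other rows, so exposing it gives no information about them. The deletion or merge is applied to each part separately. A shot of a merged column becomes a shot of the new column, and a shot which lands in a deleted line becomes zero. Thus, given the exposed row, the new matrix is admissible as long as its shots are still lazy.

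\begin{lemma}\label{lem:steps}
Starting from an admissible matrix $A$, perform a sequence of steps in which the shots stay lazy. Each choice may depend on the lines exposed so far. Suppose that whenever there is no failure, the final matrix $A^*$ satisfies $Q(\per A^*)\le q$ conditionally on the exposed lines. Then
\[
Q(\per A)\le\PP(\text{failure})+q .
\]
\end{lemma}
\begin{proof}
Consider one step at a row $u$, and let $A_1$ be the matrix after the first operation. By Lemma \ref{lem:erase} and \eqref{eq:dom}, $Q(\per A)\le\PP(\per A_1=0)$.

Given the exposed row, $A_1=A^\circ+B$, where $A^\circ$ is admissible and vanishes on row $u$, while $B$ is deterministic and supported on row $u$. Apply Lemma \ref{lem:erase} to each unselected column in turn, leaving $A^\circ$ unchanged. This erases the unselected entries of $B$ without decreasing the probability that the permanent is zero. The third operation changes the permanent by at most a nonzero factor. Now average over the exposed row, use the bound $1$ in case of failure, and iterate.
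\end{proof}

\subsection{One round of merging}

\begin{definition}
Let $L\ge2$ and $j\ge1$ be integers and let $0<\eps\le\frac1{100}$. An \emph{$(L,j,\eps)$-layout} of a square matrix is a partition of its lines into four groups $H_g\sqcup N_g$, $g\in\mathbb Z/4\mathbb Z$, such that the even groups consist of rows, the odd groups consist of columns, and
\[
(L-\eps)j\le|H_g|\le Lj,\qquad (L-1-3\eps)j\le|N_g|\le(L-1-2\eps)j .
\]
We call the sets $H_g$ the \emph{hubs}.
\end{definition}

For fixed $L,\eps$ and large $n$, an $n\times n$ matrix has the following \emph{standard layout}. Split the rows and the columns into halves as evenly as possible, and take
\begin{equation}\label{eq:j}
j=\Big\lfloor\frac{n}{4L-2-5\eps}\Big\rfloor,\qquad |H_g|=Lj .
\end{equation}
Then $\frac n{4L}\le j\le\frac n{2L}$ and $|N_g|=(L-1-\frac52\eps)j+O(L)$. The size conditions continue to hold if at most $\eps j/4$ lines are deleted.

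During a sequence of steps, each current line is made from a set of original lines. We call it a \emph{class}, and its \emph{size} is the number of these original lines. We will only merge classes in the same hub, and no class will have size greater than $L$.

\begin{lemma}\label{lem:round}
Let $A$ be an admissible matrix with an $(L,j,\eps)$-layout. Suppose that the entries of $P$ between hub rows and hub columns are Poisson sums of rate $\mu$, and that each shot $X$ lands at each position with probability at most $\PP(X=0)/L$.

Suppose also that the first operation of each step can be chosen so that the following holds. For a step at a class in group $g$, and any family $\mathcal U$ of current classes in $H_{g+1}$ with total size $s$, the conditional probability that the exposed line vanishes on all of $\mathcal U$ is
\begin{enumerate}
\item[(a)] at most $\eps/(20L^2)$ if $s\ge\eps j/L$;
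\item[(b)] at most $\beta$ if $s\ge(1-13\eps)Lj$.
\end{enumerate}
Then
\[
Q(\per A)\le4Lj\beta+4e^{-\eps j/L}+\sup_{P^*}Q(\per P^*),
\]
where $P^*$ ranges over Poisson matrices of rate $L^2\mu$ and order between $\frac32j$ and $2j$.
\end{lemma}
\begin{proof}
In each hub, designate $j$ lines as \emph{seeds} and call the other lines \emph{free}. The class of a seed is \emph{full} if its size is $L$ and \emph{open} otherwise. We proceed in two phases.

\emph{Phase 1.} For each $g$, perform a step at every line of $N_g$. If the exposed line has a nonzero entry in an open class of $H_{g+1}$ and also in a free line of $H_{g+1}$, select these two entries. The free line then joins the open class, and we call the step \emph{good}. Otherwise the step is \emph{bad}, and we select one nonzero entry in $H_{g+1}$. We declare failure if there is no such entry, or if the number of bad steps for this $g$ reaches $\eps j/L$.

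We check that before failure there are always enough targets in $H_{g+1}$.
\begin{enumerate}
\item Each step uses at most one free line, so at least $|H_{g+1}|-j-|N_g|\ge\eps j$ free lines remain.
\item The seeds initially have room for $(L-1)j$ more lines, and at least $2\eps j$ of these places are unused. At most $\eps j$ unused places belong to deleted classes. Hence at least $\eps j/L$ open classes remain.
\item The bad steps have deleted at most $\eps j$ original lines, so the current classes have total size at least $(L-2\eps)j$.
\end{enumerate}
By (b), each step has no available entry with conditional probability at most $\beta$. By (a), each step is bad with conditional probability at most $\eps/(10L^2)$. Setting $b=\lceil\eps j/L\rceil$, the probability of $b$ bad steps for a given $g$ is at most
\[
\binom{Lj}{b}\Big(\frac{\eps}{10L^2}\Big)^b\le\Big(\frac e{10}\Big)^b\le e^{-\eps j/L}.
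\]

If Phase 1 succeeds, each hub has received at least $(L-1-4\eps)j$ good steps. It therefore has at most $4\eps j$ free lines, and at most $4\eps j$ of its seeds have not been filled. Since at most $\eps j$ classes were deleted, it has at least $(1-5\eps)j$ full classes.

\emph{Phase 2.} For each $g$, perform a step at every remaining free line and open class of $H_g$. Select one nonzero entry in a full class of $H_{g+1}$, and declare failure if there is none. This deletes at most $8\eps j$ full classes from each hub, so each hub always has at least $(1-13\eps)j$ full classes. By (b), each step fails with conditional probability at most $\beta$.

The number of steps is at most the order of $A$, which is at most $4Lj$. Thus failure has probability at most $4Lj\beta+4e^{-\eps j/L}$.

If there is no failure, then only full classes remain, and the order of the matrix is between $2(1-13\eps)j\ge\frac32j$ and $2j$. By Lemma \ref{lem:erase}, applied to each row, we may erase all remaining shots. Each entry is now a linear combination, with nonzero coefficients, of $L^2$ unexposed entries of $P$. Different entries use disjoint sets, so we have a Poisson matrix of rate $L^2\mu$. The shots stayed lazy throughout, since no class had size greater than $L$. Lemma \ref{lem:steps} completes the proof.
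\end{proof}

We first apply this to matrices without shots.

\begin{lemma}\label{lem:poisson}
There are absolute constants $c,C>0$ such that the following holds. If $P$ is a Poisson matrix of order $m\ge2$ and rate $\mu\le1$, and $\lambda=\mu m\ge C\log m$, then $Q(\per P)\le e^{-c\lambda}$.
\end{lemma}
\begin{proof}
We take $c$ small, then $C$ large, and use induction on $m$. Since $m\ge\lambda\ge C\log2$, both $m$ and $\lambda$ are large. If $\mu\ge\frac1{36}$, the claim follows from \eqref{eq:poisson} and Theorem \ref{thm:HKS} with $\rho=\frac{215}{216}$.

Otherwise use the standard layout with $L=6$ and $\eps=\frac1{100}$. The entries of an exposed line are independent Poisson sums of rate at most $36\mu<1$. By \eqref{eq:poisson}, the line vanishes on a family of total size $s$ with probability at most $e^{-\mu s/3}$. When $s\ge\eps j/L$, this is at most $e^{-c_1\lambda}$, where $c_1=1/43200$. Thus Lemma \ref{lem:round} applies with $\beta=e^{-c_1\lambda}$.

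The resulting matrices have rate $36\mu$ and order between $m/18$ and $m/6$. Their value of $\lambda$ is at least twice the original one, so the induction hypothesis applies to them. For $c\le c_1/4$ and $C$ sufficiently large, we obtain
\[
Q(\per P)\le 2me^{-c_1\lambda}+4e^{-c_1m}+e^{-2c\lambda}\le2e^{-2c\lambda}\le e^{-c\lambda}.\qedhere
\]
\end{proof}

\subsection{Irregular lines}

We now turn to $M=M_n(p)$, and write $d=np$. For small $p_0$, the bound in Theorem \ref{thm:main} is at least $1$ when $d\le\frac12\log n$. We may therefore assume that
\[
d\ge\tfrac12\log n,\qquad\text{so that}\qquad n\le e^{2d}.
\]
With $c,C$ as in Lemma \ref{lem:poisson}, fix $\delta>0$ and then an integer $L\ge100$ such that
\begin{equation}\label{eq:constants}
(64\delta)^{1/200}\le e^{-10},\qquad \frac{L\delta}{300}\ge\max\Big(2C,\frac{10}c\Big).
\end{equation}
Throughout, $p_0$ is sufficiently small and $n$ is sufficiently large in terms of $\delta$ and $L$. Give $M$ the standard $(L,j,\delta)$-layout \eqref{eq:j}, and put $h=Lj$. Then $n/4\le h\le0.26n$.

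\begin{definition}
A line $u$ in group $g$ \emph{owns} the $h$ positions where it crosses $H_{g+1}$. It also owns $\lceil\delta h\rceil$ \emph{dummy positions}, which lie outside the matrix and belong to no other line. A position of $M$ is \emph{occupied} if its entry is nonzero, and each dummy position is occupied independently with probability $p$.

Let $k_u$ be the number of occupied positions owned by $u$. We call $u$ \emph{regular} if $d/8\le k_u\le d$, and \emph{irregular} otherwise.
\end{definition}

Since there are four groups, no position has two owners, and every position between a hub row and a hub column has an owner. In particular, the $k_u$ are independent.

\begin{definition}
Two crossing lines are \emph{neighbors} if their common entry is nonzero. A \emph{private neighbor} of $u$ is a regular neighbor of $u$ which has no irregular neighbor except possibly $u$.
\end{definition}

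\begin{lemma}\label{lem:good}
Let $\mathcal E$ be the event that the following conditions hold.
\begin{enumerate}
\item There are at most $\gamma n$ irregular lines, where $\gamma=\delta/(50L)$.
\item Every line has fewer than $d/16$ irregular neighbors.
\item Every irregular line has a private neighbor.
\end{enumerate}
Then
\[
\PP(\mathcal E\text{ fails and }M\text{ has no zero line})\le2n(1-p)^ne^{-d/100}+e^{-5d}.
\]
\end{lemma}
\begin{proof}
Fix a line $u$, say a row. Call a line $v\ne u$ \emph{suspect} if the number of occupied positions which it owns outside $u$ is not in $[d/8,d-1]$. Every irregular line other than $u$ is suspect. The events that different lines are suspect are independent of each other and of row $u$.

Each of these counts is binomial with mean between $d/4$ and $d/3$. By Chernoff's bounds, a given line is suspect with probability at most
\[
e^{-d/32}+e^{1-d+(e-1)d/3}\le e^{-d/40}.
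\]
The same bound holds for the probability that a given line is irregular.

The first condition therefore fails with probability at most $2^{2n}e^{-\gamma nd/40}\le e^{-n}$. The number of suspect neighbors of $u$ is a sum of independent indicators with mean at most $de^{-d/40}$. Hence the second condition fails with probability at most $2n(16e^{1-d/40})^{d/16}$. These two bounds add up to at most $e^{-5d}$.

For the third condition, let $S$ be the set of columns which are suspect or have a suspect neighbor. This set is independent of row $u$, and every neighbor of $u$ outside $S$ is private. Therefore
\begin{equation}\label{eq:private}
\begin{split}
\PP(u\text{ is nonzero and has no private neighbor})&\le\EE(1-p)^{n-|S|}-(1-p)^n\\
&\le(1-p)^n\big(\EE e^{2p|S|}-1\big).
\end{split}
\end{equation}
We have $|S|\le Y_1+Y_2$, where $Y_1$ counts the suspect columns and $Y_2$ counts the nonzero entries of suspect rows. By independence, $\EE e^{4pY_1}\le\exp(5de^{-d/40})$.

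Let $K$ be the number of nonzero entries in a row $v\ne u$. Differentiating the binomial moment generating function twice gives $\EE K^2e^{8pK}\le4d^2e^{9pd}$. By the inequality $e^x-1\le xe^x$ and Cauchy--Schwarz,
\[
\EE\big[\mathbf 1[v\text{ is suspect}](e^{4pK}-1)\big]\le8pd\,e^{-d/80+5pd}.
\]
The rows, together with their dummy positions, are independent. Hence $\EE e^{4pY_2}\le\exp(8d^2e^{-d/80+5pd})$. A second use of Cauchy--Schwarz gives
\[
\EE e^{2p|S|}\le\exp\big(3de^{-d/40}+4d^2e^{-d/80+5pd}\big)\le1+e^{-d/100}.
\]
Substitute this into \eqref{eq:private} and sum over the $2n$ lines.
\end{proof}

Let $\mathcal G$ be the $\sigma$-field generated by all of the counts $k_u$ and all entries of the irregular lines. It determines $\mathcal E$. It remains to prove the following estimate.

\begin{lemma}\label{lem:conditional}
Conditionally on any outcome of $\mathcal G$ in $\mathcal E$, we have $Q(\per M)\le e^{-5d}$.
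\end{lemma}

\subsection{Proof of Lemma \ref{lem:conditional}}

Fix such an outcome. For a regular line $u$, let $\Omega_u$ be the set of positions which it owns outside the irregular lines, including its dummy positions. By the first condition of $\mathcal E$,
\[
h\le|\Omega_u|\le(1+2\delta)h .
\]
The occupied positions of $\Omega_u$ form a uniformly random subset of a known size $k_u'$. By the second condition, $d/16\le k'_u\le d$. These subsets are independent, and their positions in $M$ carry independent weights with the original distributions. We call this contribution to $M$ the \emph{slice} of $u$. The unowned entries between regular lines are independent of the slices and keep their original distributions, so they are Fourier-positive.

\medskip\noindent\emph{The core.}
Let $I$ and $J$ be the sets of irregular rows and columns. Choose $I_0\subseteq I$ and $J_0\subseteq J$ of the largest common size for which $\per M[I_0,J_0]\ne0$, where the empty permanent is $1$. Give each irregular line outside $I_0\cup J_0$ a private neighbor as its \emph{partner}. The partners are distinct.

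The \emph{core} consists of the regular lines which are not partners. It has $n-|I|-|J|+|I_0|$ rows and the same number of columns. At most $2\gamma n\le\delta j/4$ lines lie outside the core, so it inherits an $(L,j,\delta)$-layout.

\begin{proposition}\label{prop:core}
Let $M'$ agree with $M$ on the irregular lines, except that its entries between irregular lines and core lines are zero. Then $\per M'$ is a nonzero constant, determined by $\mathcal G$, times the permanent of the core submatrix of $M'$.
\end{proposition}
\begin{proof}
A nonzero term of $\per M'$ matches each irregular line either to an irregular line or to its own partner. Group the terms by the sets $I'\subseteq I$ and $J'\subseteq J$ which are matched to each other. Lines in $I_0\cup J_0$ have no partners, so $I'\supseteq I_0$ and $J'\supseteq J_0$.

Each group has the factor $\per M[I',J']$, which by maximality vanishes unless $(I',J')=(I_0,J_0)$. The remaining group equals the permanent of the core, multiplied by $\per M[I_0,J_0]$ and by the entries joining irregular lines to their partners.
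\end{proof}

\noindent\emph{Replacing the slices.}
Put
\[
r=\lfloor d/64\rfloor\ge d/100,\qquad \mu=\delta p/100 .
\]
For a core line $u$, define a shot as follows. Choose a uniformly random position of $\Omega_u$. If it is a dummy position, the shot is zero. Otherwise place there an independent copy of the weight of that position. This shot is zero with probability at least $\delta h/|\Omega_u|\ge L/|\Omega_u|$, as required in Lemma \ref{lem:round}.

We process the core lines one at a time. For line $u$, we erase its entries in the irregular lines, and replace its slice by the sum of the following independent terms:
\begin{enumerate}
\item $R_u$ pairs of independent copies of this shot, where $R_u$ is $\mathrm{Binomial}(r,1-\delta)$.
\item A Poisson sum of rate $\mu$ at each non-dummy position of $\Omega_u$, formed from the weight of that position.
\end{enumerate}
We claim that each replacement satisfies the hypothesis of Lemma \ref{lem:replace}.

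Condition on the variables $R_v$ chosen earlier. Also condition on the matrix entries outside $u$ of every slice, shot, Poisson sum, and unowned entry, without exposing any dummy positions. The contributions to $u$ remain independent. Apart from the slice of $u$ and the fixed entries in the irregular lines, they are all Fourier-positive.

Indeed, shots and independent entries are handled as in Lemma \ref{lem:erase}. Consider the slice of a crossing line $v$ which owns its position in $u$. Its unexposed occupied positions form a uniformly random subset, of size at most $d$, of the set consisting of this position and the dummy positions of $v$. Its entry in $u$ is thus symmetric, and is nonzero with probability at most $d/(\delta h)\le\frac12$.

It remains to compare the slice of $u$ with its replacement. Fix a vector $b$. For a non-dummy position $v\in\Omega_u$, let $z_v=\EE\cos(b_v\xi_{uv})$, and for a dummy position let $z_v=1$. Let $w$ be the average of the $z_v$, and put $F=\delta+(1-\delta)w^2\le1$. Since $k_u'/|\Omega_u|\le4p\le\delta$, Lemma \ref{lem:slice} bounds the modulus of the characteristic function of the slice by
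\[
F^{k'_u/2}\le F^{2r}.
\]
The dummy positions ensure that $1+w\ge2\delta/(1+2\delta)$. Hence
\[
F=1-(1-\delta)(1+w)(1-w)\le e^{-\delta(1-w)}.
\]
Since $r\delta/|\Omega_u|\ge\mu$, it follows that
\[
F^{2r}\le F^r\exp\Big(-\mu\sum_{v\in\Omega_u}(1-z_v)\Big).
\]
One shot has characteristic function $w$, and $F^r=\EE w^{2R_u}$. The right-hand side is therefore exactly the characteristic function of the replacement. This proves the claim.

Let $M'$ be the matrix obtained after all replacements, and let $A$ be its core submatrix. We have $\per M\preceq\per M'$, so \eqref{eq:dom} and Proposition \ref{prop:core} give
\begin{equation}\label{eq:toA}
Q(\per M)\le\PP(\per A=0).
\end{equation}
By \eqref{eq:constants}, the probability that some $R_u$ is less than $r/2$ is at most $2n\cdot2^r\delta^{r/2}\le2ne^{-10d}$. Condition on values of the $R_u$ which are all at least $r/2$. Then $A$ is admissible, and the entries of its part $P$ between hubs are Poisson sums of rate $\mu$. Every line has at least $D=2\lceil r/2\rceil$ shots, and $d/100\le D\le d$.

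\medskip\noindent\emph{The first round.}
We verify conditions (a) and (b) of Lemma \ref{lem:round} with $\eps=\delta$. At a step, we retain $D/2$ pairs of shots of one original line $u$ in the class. Their chosen positions are still independent and uniform on $\Omega_u$.

Let $\mathcal U$ be a family of total size $s$ in the next hub, and expose these shots in order. Call a shot \emph{fresh} if it lands in a class of $\mathcal U$ which has not been hit before. Call it a \emph{repeat} if it lands in a class of $\mathcal U$ which has been hit before. Given the earlier shots, a repeat has probability at most
\[
\theta=DL/h\le4Lp .
\]
A class which is hit exactly once receives a nonzero entry. Thus the exposed line can vanish on $\mathcal U$ only if there are at least as many repeats as fresh shots.

For (a), each shot lands in $\mathcal U$ with probability at least $\sigma=\delta/(2L^2)$. If the line vanishes on $\mathcal U$, then either fewer than $\sigma D/2$ shots land there, or there are at least $\sigma D/4$ repeats. By the inequalities of Chernoff and Markov, this has probability at most
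\[
e^{-\sigma D/8}+\frac{4\theta}\sigma\le\frac\delta{20L^2}
\]
for small $p_0$ and large $n$.

For (b), the conditional probability that a shot is not fresh is at most
\[
1-\frac{1-13\delta}{1+2\delta}+\theta\le16\delta .
\]
Vanishing requires at least $D/2$ shots which are not fresh. By \eqref{eq:constants}, it has probability at most $2^D(16\delta)^{D/2}=(64\delta)^{D/2}\le e^{-10d}$. We may therefore take $\beta=e^{-10d}$.

Lemma \ref{lem:round} now leads to Poisson matrices of rate $L^2\mu\le1$ and order $m$, where $\frac n{3L}\le m\le n$. They satisfy
\[
L^2\mu m\ge\frac{L\delta d}{300}\ge\max\Big(C\log m,\frac{10d}c\Big).
\]
By Lemma \ref{lem:poisson}, their permanents have point probabilities at most $e^{-10d}$. Also $\delta j/L\ge10d$ for small $p_0$, and $4Lj\le2n$. Collecting the terms in \eqref{eq:toA} and using $n\le e^{2d}$, we obtain
\[
Q(\per M)\le(2n+2n+4+1)e^{-10d}\le e^{-5d}.
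\]
This proves Lemma \ref{lem:conditional}. \qed

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:good} and \ref{lem:conditional},
\[
\PP(\per M=z\text{ and }M\text{ has no zero line})\le2n(1-p)^ne^{-d/100}+2e^{-5d}.
\]
Since $(1-p)^n\ge e^{-2d}$ and $d$ is large, this is at most $n(1-p)^ne^{-d/200}$.
\end{proof}

\section{Asymptotics}

Let $\mathcal Z_p$ be the event that $M_n(p)$ has a zero line. Let $\mathcal B_p$ be the event that it has permanent zero but no zero line. Then $\PP(\per M_n(p)=0)=\PP(\mathcal Z_p)+\PP(\mathcal B_p)$.

\begin{proof}[Proof of Corollary \ref{cor:asym}]
Put $y=n(1-p)^n$. The rows are independent, so $\PP(\mathcal Z_p)\ge1-e^{-y}\ge\frac12\min(y,1)$.

If $y\ge n^{1/800}$, then $\PP(\mathcal B_p)\le e^{-y}$ and the first assertion follows. Otherwise $np\ge\frac12\log n$, and Theorem \ref{thm:main} gives
\[
\frac{\PP(\mathcal B_p)}{\PP(\mathcal Z_p)}\le2\max(y,1)\,n^{-1/400}\le2n^{-1/800}.
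\]

Any $k$ distinct lines cover between $kn-k^2$ and $kn$ positions. If $np-\log n\to\infty$, then $y\to0$, and the Bonferroni inequalities give $\PP(\mathcal Z_p)=2y+O(y^2)$. If $np-\log n\to x$, then for each fixed $k$ the $k$th factorial moment of the number of zero lines tends to $(2e^{-x})^k$. This number is thus asymptotically Poisson with mean $2e^{-x}$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hit}]
Fix $K>0$ and let $W=[\frac{\log n-K}n,\frac{\log n+K}n]$. By the Poisson limit above, $\limsup_n\PP(\tau\notin W)$ tends to $0$ as $K\to\infty$.

Let $Y_p$ be the number of lines of $M_n(p)$ with exactly one nonzero entry. For $p\in W$, it is a sum of two binomial variables with means $O_K(\log n)$, so $\EE Y_p^2=O_K(\log^2n)$.

The entry inserted at time $\tau$ is the only nonzero entry in its row or in its column. Given $U_{uv}=p$, the matrix $M_n(p)$ has its usual distribution conditioned on the entry $(u,v)$ being nonzero, an event of probability $p$. Summing over the positions and applying Cauchy--Schwarz gives
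\[
\PP(\tau\in W,\ \per M_n(\tau)=0)\le\int_W\EE[Y_p\mathbf 1_{\mathcal B_p}]\frac{dp}p\le\int_W\sqrt{\EE Y_p^2\;\PP(\mathcal B_p)}\,\frac{dp}p .
\]
By Theorem \ref{thm:main}, $\PP(\mathcal B_p)=O_K(n^{-1/200})$ on $W$. The integral therefore tends to zero, and letting $K\to\infty$ completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:slice}}\label{sec:appendix}

We use the classical differentiation argument behind the inequalities of Newton and Maclaurin. Related bounds for symmetric means of real numbers appear in \cite{GY,Tao}.

\begin{proof}
Let $s_i$ be the average of $\prod_{v\in T}z_v$ over all $i$-subsets $T$. Then $s_1=w$, and we must bound $|s_k|$. The polynomial
\[
\prod_{v=1}^\omega(x-z_v)=\sum_{i=0}^\omega(-1)^i\binom\omega is_ix^{\omega-i}
\]
has only real roots. Differentiating it $\omega-k$ times and dividing by the leading coefficient gives
\[
\sum_{i=0}^k(-1)^i\binom kis_ix^{k-i}.
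\]
By Rolle's theorem, the roots $y_1,\dots,y_k$ of this polynomial are real. Their product is $s_k$, and
\[
\frac1k\sum_{i=1}^ky_i^2=ks_1^2-(k-1)s_2 .
\]
Since $\sum_vz_v^2\le\omega$, we have $s_2\ge(\omega w^2-1)/(\omega-1)$. Consequently,
\[
\frac1k\sum_{i=1}^ky_i^2\le w^2+\frac{k-1}{\omega-1}(1-w^2)\le w^2+\delta(1-w^2).
\]
The inequality between the arithmetic and geometric means of $y_1^2,\dots,y_k^2$ now gives the result.
\end{proof}

\end{document}
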